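\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\I}{\mathbf I}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Inversion sequences and $k$-noncrossing partitions]{Restricted inversion sequences and enhanced $k$-noncrossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin proved that inversion sequences with no weakly decreasing subsequence of length $3$ are equinumerous with enhanced $3$-noncrossing partitions. We extend this to an injection that works for all lengths $k\ge3$ at once, and we determine the asymptotics of both families for every $k$. We then show that neither family is P-recursive for $k=4,5$, and that $k$-noncrossing partitions are not P-recursive for any $k\ge7$. This proves a conjecture of Bousquet-M\'elou and Xin in every case except $k=6$.
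\end{abstract}

\maketitle

\section{Introduction}

Let $C_k(n)$ (resp.~$E_k(n)$) count the partitions of $[n]$ with no classical (resp.~enhanced) $k$-crossing, in the sense of Chen, Deng, Du, Stanley and Yan~\cite{chen}. Bousquet-M\'elou and Xin~\cite{bx} found linear recurrences with polynomial coefficients for $C_3(n)$ and $E_3(n)$, so these two sequences are \emph{P-recursive}. They expected the case $k=3$ to be the last such one.

\begin{conjecture}[Bousquet-M\'elou--Xin~\cite{bx}]\label{conj}
For $k\ge4$, the sequence $C_k(n)$ is not P-recursive.
\end{conjecture}

Generating trees for general $k$ were studied in~\cite{bemy}, but to our knowledge no case of the conjecture has been proved. The identity $C_k(n+1)=\sum_i\binom ni E_k(i)$, conjectured in~\cite{lin} and proved in~\cite{lk}, shows that $C_k(n)$ is P-recursive if and only if $E_k(n)$ is.

Write $\I_n=\{(e_1,\dots,e_n):0\le e_i<i\}$ for the set of \emph{inversion sequences} of length $n$. Let $\I_n^k$ consist of those with no weakly decreasing subsequence of length $k$, and put $I_k(n)=|\I_n^k|$. Confirming a conjecture of Yan~\cite{yan} and Martinez--Savage~\cite{ms}, Lin~\cite{lin} proved that
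\begin{equation}\label{eq:lin}
I_3(n)=E_3(n),
\end{equation}
and proposed the study of larger $k$. Yan~\cite{yan2} then gave a bijective proof of~\eqref{eq:lin}. Our purpose is to treat all $k$.

An \emph{opener} (resp.~\emph{closer}) of a partition is the least (resp.~greatest) element of a block of size at least $2$.

\begin{theorem}\label{thm:inj}
There is an injection $\psi$ from the partitions of $[n]$ to $\I_n$ such that:
\begin{itemize}
\item the value $i-1$ occurs in $\psi(\Pi)$ twice if $i$ is an opener of $\Pi$, never if $i$ is a closer, and once otherwise;
\item for every $k\ge3$, $\Pi$ has no enhanced $k$-crossing if and only if $\psi(\Pi)\in\I_n^k$;
\item the image of $\psi$ contains $\I_n^3$.
\end{itemize}
For $k\geq3$ we have $I_k(n)\ge E_k(n)$, with equality exactly when $k=3$ or $n\le2$.
\end{theorem}

Let $W=\{x_1>\dots>x_d>0\}$ and $N>d$. List the homogeneous solutions of
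\begin{equation}\label{eq:cone}
\sum_i\partial_i^2H-\frac1N\Bigl(\sum_i\partial_i\Bigr)^2H=0\ \text{ in }W,\qquad H=0\ \text{ on }\partial W,
\end{equation}
that come from the Dirichlet eigenfunctions of the spherical section of $W$. Call them $H_1>0,H_2,\dots$, with degrees $0<p_1<p_2\le\cdots$. Put $\alpha(d,N)=p_1+d/2$.

\begin{theorem}\label{thm:asy}
For every $k=d+1\ge4$ there are constants $c_k,c_k'>0$ such that
$$
I_k(n)\sim c_k\Bigl(\frac{d^{d+1}}{(d-1)^{d-1}}\Bigr)^n n^{-\alpha(d,2d-1)},\qquad
E_k(n)\sim c_k'\,(d^2+2d)^n\,n^{-\alpha(d,d+1)}.
$$
\end{theorem}

At $d=2$ both expressions reduce to the known order $8^nn^{-7}$ of~\cite{bx}. Our main result says that the recurrence behind~\eqref{eq:lin} does not survive either.

\begin{theorem}\label{thm:main}
The sequences $I_4(n)$ and $I_5(n)$ are not P-recursive. For every $k\ge4$ with $k\ne6$, the sequences $E_k(n)$ and $C_k(n)$ are not P-recursive.
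\end{theorem}

We do not settle $E_6(n)$ and $C_6(n)$, nor $I_k(n)$ for $k\ge6$. Each of these cases is reduced to one eigenvalue inequality in Theorem~\ref{thm:crit}.

Theorem~\ref{thm:asy} has the form found by Denisov and Wachtel~\cite{dw} for walks in cones. In the plane, Bostan, Raschel and Salvy~\cite{brs} disproved P-recursiveness by showing that the leading exponent is irrational. In higher dimension the arithmetic nature of that exponent is generally unknown~\cite{bprt}. Hillairet, Jenne and Raschel~\cite{hjr} proposed looking at later exponents and studied them for Brownian motion; see~\cite{enr} for expansions in the quadrant. We use a later term that Brownian motion does not have. It is produced by the lattice along an edge of $W$, and its exponent exceeds $\alpha$ by an explicit irrational number. We find it by matched expansions, in the spirit of~\cite{mnp}.

Section~\ref{sec:walk} encodes both families as walks and proves Theorem~\ref{thm:inj}. Section~\ref{sec:plane} treats the planar problem transverse to the edge, and Section~\ref{sec:approx} builds approximate solutions in $W$. Theorems~\ref{thm:asy} and~\ref{thm:main} are proved in Sections~\ref{sec:asy} and~\ref{sec:main}.

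\section{Walks for restricted inversion sequences}\label{sec:walk}

Regard $e\in\I_n$ as the $01$-filling of a staircase with ones in the cells $(i,e_i)$. Growth diagrams for the dual RSK correspondence, with the corresponding version of Greene's theorem, give the following.

\begin{proposition}[See~\cite{kr}, Section~4]\label{prop:rsk}
The set $\I_n$ is in bijection with the sequences of $n$ moves leading from the empty shape to itself, where each move adds a vertical strip and then removes one cell. The size of the $i$th strip is the multiplicity of $i-1$ in $e$. The largest number of rows of a shape that occurs, intermediate shapes included, is the length of a longest weakly decreasing subsequence of $e$.
\end{proposition}

\begin{proposition}[Hesitating tableaux~\cite{chen}]\label{prop:hes}
Partitions of $[n]$ are in bijection with the sequences of $n$ moves from the empty shape to itself in which the $i$th move adds a cell (if $i$ is an opener), removes a cell (if $i$ is a closer), or adds a cell and then removes one (otherwise). There is no enhanced $k$-crossing if and only if all shapes have fewer than $k$ rows.
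\end{proposition}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:inj}}]
The last two kinds of hesitating moves are the moves of Proposition~\ref{prop:rsk} with strips of size $0$ and $1$. Replace a move that adds a cell in row $j$ by the move that adds cells in rows $1$ and $\max(j,2)$ and then removes the new cell not in row $j$. This is legal, and it defines an injection $\psi$ with the first property. The largest number of rows is unchanged, except that it may rise from $1$ to $2$. This gives the second property.

When all shapes have at most two rows, the only other strip available occupies rows $1$ and $2$. Every move using it arises from our replacement, which gives the third property. Finally, for $k\ge4$ and $n\ge3$, the sequence $(0,0,0,3,4,\dots,n-1)\in\I_n^k$ is not in the image.
\end{proof}

From now on $d=k-1\ge3$. Represent a shape $\lambda$ by the alternant with exponents $\lambda+(d,\dots,1)$. By Pieri's rule, a move amounts to multiplying by
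$$
F_I=\prod_i(1+x_i)\sum_ix_i^{-1}\quad\text{or}\quad F_E=\sum_ix_i+\sum_ix_i^{-1}+\sum_{i,j}x_ix_j^{-1}
$$
and discarding monomials with a zero exponent. Rescaling the variables does not change the number of closed walks. So let $\nu$ be the probability measure on $\{-1,0,1\}^d$ with generating polynomial $F_I(x/(d-1))/\mu$ or $F_E(x)/\mu$. Here $\mu$ is the growth rate stated in Theorem~\ref{thm:asy}.

In the first case a step consists of $d$ independent Bernoulli$(1/d)$ coordinates minus a uniformly chosen unit vector. In both cases $\nu$ is $S_d$-invariant, has mean zero, and charges $0$ and all $\pm$ unit vectors. Its covariance $\Sigma$ is proportional to $(\delta_{ij}-1/N)$, where $N=2d-1$ for $F_I$ and $N=d+1$ for $F_E$.

Functions on the orthant will be antisymmetric, so we describe them on $W$. Lattice functions vanish whenever a coordinate is $0$, and $\langle\cdot,\cdot\rangle$ is the sum over $W\cap\Z^d$. Put
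$$
Pf(x)=\sum_\xi\nu(\xi)f(x-\xi),\qquad u_t=P^tu_0,\qquad q_n=\langle u_0,u_n\rangle,
$$
where $u_0$ is the point mass at $(d,\dots,1)$. Then $\mu^nq_n$ equals $I_k(n)$ or $E_k(n)$. On $W\cap\Z^d$ the matrix of $P$ is nonnegative and irreducible, with positive diagonal. A tilde refers to the adjoint $\tilde P$, whose step law is $\nu(-\xi)$. For $F_E$ we have $\tilde P=P$.

We use the Euclidean norm $r=|x|$ given by $\Sigma^{-1}$. Its Laplacian $\Delta=\sum\Sigma_{ij}\partial_i\partial_j$ is proportional to the operator in~\eqref{eq:cone}. Write $p=p_1$, $g_j=p_j-p$ and $\alpha=p+d/2$.

Let $z$ be the orthogonal projection of $x$ on the \emph{edge} $\{x_{d-1}=x_d=0\}$, and let $(\vr,\phi)$ be polar coordinates in the normal plane. These depend only on $x'=(x_{d-1},x_d)$. On $W$ we have $\vr\asymp x_{d-1}$ and $0<\phi<\theta$, where
$$
\cos2\theta=\frac1{N-1}.\qquad\text{Put}\quad\beta=\frac\pi\theta,\qquad M=\lfloor2\beta\rfloor .
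$$
Since $N\ge4$, Niven's theorem on rational cosines shows that $\beta>4$ is \emph{irrational}. Also $p\ge\beta$, by domain monotonicity.

\section{A harmonic function in the quadrant}\label{sec:plane}

Let $P'$ and $\Delta'$ be the operators of the marginal walk on $x'$. The next lemma is a variant of Raschel's description of discrete harmonic functions~\cite{ra}. We need the sign of $\gamma$, so we include a proof.

\begin{lemma}\label{lem:plane}
There is an antisymmetric function $V$ on the quadrant, zero on the axes, with $P'V=V$ and with a complete asymptotic expansion $V\sim\sum_{m\ge0}(v_m+v_m^-)$. Here $v_m$ and $v_m^-$ are smooth on $0\le\phi\le2\theta$ and homogeneous of degrees $\beta-m$ and $-\beta-m$. Moreover
$$
v_0=\vr^\beta\sin\beta\phi,\qquad v_0^-=\gamma\vr^{-\beta}\sin\beta\phi,\qquad
\gamma=-\kappa\frac{\Gamma(1+\beta)}{\Gamma(1-\beta)}\ \text{ with }\kappa>0 .
$$
\end{lemma}

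\begin{proof}
Let $F(x,y)$ be the step polynomial of $P'$, and put $x=\frac{X-1}{X+1}$, $y=\frac{Y-1}{Y+1}$. Because the mean is zero, $(X^2-1)(Y^2-1)(F-1)$ is a symmetric polynomial of total degree $2$. Its quadratic part is a positive multiple of $X^2+Y^2-2XY\cos2\theta$, and its value at the origin is $F(-1,-1)-1<0$. Hence $F=1$ is an ellipse around the origin:
$$
X=X_0+R\cosh\omega,\qquad Y=X_0+R\cosh(\omega-2i\theta),\qquad |X_0|<R\cos\theta .
$$
In particular $\Re X<0$, that is $|x|>1$, whenever $\bigl||\Im\omega|-\pi\bigr|\le\theta$. For $a,b\ge0$ define
$$
V(a,b)=\frac1{2\pi}\oint x^{-a}y^{-b}\cosh(\beta\omega)\,d\omega
$$
around the rectangle $|\Im\omega-\theta|\le\pi$, $|\Re\omega|\le L$, with $L$ large. Then $P'V=V$, since $F=1$. The map $\omega\mapsto2i\theta-\omega$ exchanges $x$ and $y$ and fixes $\cosh\beta\omega$, so $V$ is antisymmetric. For $b=0$ the integrand is even, and the enclosed poles are symmetric about $0$. Thus $V(a,0)=0$.

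Put $Z=\frac4R(a+be^{2i\theta})=c\vr e^{i\phi}$, where $c>0$, and take $L=\log\vr$. On the horizontal sides $|x^{-a}y^{-b}|\le\exp(-c'\vr e^{-|\Re\omega|})$ with $c'>0$. For large $\Re\omega$, the logarithm of $x^{-a}y^{-b}$ is a power series in $e^{-\omega}$, linear in $(a,b)$, that starts with $Ze^{-\omega}$.

The substitution $\tau=Ze^{-\omega}$ turns the right half of the contour into a Hankel contour. Watson's lemma gives a complete expansion, in which $e^{\pm\beta\omega}$ contributes homogeneous terms starting with $\frac i2Z^{\pm\beta}/\Gamma(1\pm\beta)$. The left half gives the negative of this, with $\phi$ replaced by $2\theta-\phi$. The two series for $V$ therefore start with $\mp(c\vr)^{\pm\beta}\sin(\beta\phi)/\Gamma(1\pm\beta)$. Normalizing the first proves the lemma, with $\kappa=c^{-2\beta}$.
\end{proof}

Put $v=v_0+\dots+v_M$. Since $M+1>2\beta$, the leading term of $V-v$ is $v_0^-$.

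\section{Approximate solutions}\label{sec:approx}

Below, $\eps>0$ is arbitrarily small. The constants $c,C,\delta>0$ may change from line to line, and $\delta$ does not depend on $\eps$.

Let $\F(a,\sigma)$ be the space of finite sums $\sum f_i\log^ir$, where each $f_i$ has the following properties. It is antisymmetric and homogeneous of degree $a$. It is smooth on the closed orthant away from the faces of codimension $2$. On the unit sphere in $W$, its derivatives of order $l$ are $O(\vr^{\sigma-l-\eps})$, for all $l$ and $\eps$.

\begin{lemma}\label{lem:dir}
We have $H_j\in\F(p_j,\beta)$. If $-\beta<\sigma\le\beta$ and $g\in\F(a-2,\sigma-2)$, then $\Delta f=g$ has a solution $f\in\F(a,\sigma)$ vanishing on the faces. If $g$ has no logarithms and $2-d-p<a<p$, then $f$ may be taken without logarithms.
\end{lemma}

\begin{proof}
For $|\tau|<\beta'<\beta$, the function $b_\tau=\vr^\tau\cos\beta'(\phi-\theta/2)$ is comparable to $\vr^\tau$ on $W$, and $\Delta b_\tau=(\tau^2-\beta'^2)\vr^{-2}b_\tau$. So on the spherical section of $W$ we have $(\Lambda-\Delta_S)b_\tau\ge c\vr^{\tau-2}$ for large $\Lambda$. By exhaustion and the maximum principle, the Dirichlet problem for $\Lambda-\Delta_S$ with data $O(\vr^{\tau-2})$ has a solution $O(\vr^\tau)$.

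For homogeneous $g$, finitely many such steps reduce the equation $(\Delta_S+a(a+d-2))f=g$ to one with bounded data. To this we apply the Fredholm alternative. A resonant component costs one factor $\log r$, and there is none in the stated range of $a$. Powers of $\log r$ in $g$ are handled by descending induction.

Variational solutions and eigenfunctions are bounded, so repeated comparison with the $b_\tau$ makes them $O(\vr^{\beta-\eps})$. Odd reflection in the walls $x_i=x_{i+1}$, and Schauder estimates on balls of radius $c\vr$, give the derivative bounds.
\end{proof}

Let $J$ be the Cram\'er rate function of $\nu$. It is analytic near $0$, with $J(y)=|y|^2/2+O(|y|^3)$. Put $y=x/t$ and $h=1/t$. If $\Phi_t(x)=t^{-d/2}e^{-tJ(y)}U(y,h)$, then $\Phi_t-P\Phi_{t-1}=t^{-d/2}e^{-tJ(y)}\mathcal LU$, where
\begin{gather*}
\mathcal LU=U(y,h)-\sum_\xi c_\xi\,U\Bigl(y_\xi,\frac h{1-h}\Bigr),\qquad y_\xi=y+\frac{h(y-\xi)}{1-h},\\
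c_\xi=\nu(\xi)(1-h)^{-d/2}\exp\frac{J(y)-(1-h)J(y_\xi)}h .
\end{gather*}
The $c_\xi$ are analytic in $(y,h)$. At $h=0$ they form the exponential tilt of $\nu$ with mean $y$ and covariance $J''(y)^{-1}$. Expanding once in $h$ gives $\sum c_\xi=1+O(h^2)$ and $\sum c_\xi(y-\xi)=O(h)$. Therefore the Taylor series of $\mathcal L$ is $-h^2\partial_h$ plus a combination of monomials
\begin{equation}\label{eq:mono}
y^{\mathbf m}h^i(h\partial_y)^{\mathbf n}(h^2\partial_h)^l\qquad\text{with }i+|\mathbf n|+l\ge2 .
\end{equation}

Fix $j$. Say that the elements of $h^m\F(p_j+a-m,\beta-m)$, as functions of $(y,h)$, have \emph{type} $(a,m)$ and \emph{order} $a+m$. The monomial~\eqref{eq:mono} raises the type by $(|\mathbf m|+i+l,\ i+|\mathbf n|+l)$. Those that raise the order by only $2$ add up to $-\frac12h^2\Delta$.

We construct $U^j=\sum_{a+m\le M}U_{a,m}$, with $U_{a,m}$ of type $(a,m)$ and $U_{0,0}=H_j$. The terms of type $(a,1)$ in $\mathcal LU^j$ vanish, because $\partial_hU_{a-1,0}=0$. The terms of type $(a,m+2)$ cancel if
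$$
\tfrac12h^2\Delta U_{a,m}=-(m+1)h\,U_{a-1,m+1}+(\text{terms involving }U_{a',m'}\text{ with }a'+m'<a+m).
$$
As $m\le M<2\beta$, Lemma~\ref{lem:dir} solves these equations with zero boundary values, by induction on $a+m$ and then on $a$. Only terms of order at least $M+3$ remain in $\mathcal LU^j$.

For $j=1$ we have $U_{0,m}=t^{-p}f_m(x)$, with $f_m$ homogeneous of degree $p-m$ and free of logarithms. Put $f=\sum_{m\le M}f_m$ and $\zeta=x_{d-2}$.

\begin{lemma}\label{lem:edge}
There is a smooth function $A(z)$, positive inside the edge of $W$ and homogeneous of degree $p-\beta$, with the following property. If $\eta>0$ is small, then at lattice points with $r$ large, $\zeta\ge r^{1-\eta}/2$ and $\vr\le4r^\eta$,
$$
f=A(z)v(x')+O(r^{p-\beta-3/4}),\qquad A=O(r^{p-\beta+\eps}),\qquad\nabla A=O(r^{p-\beta-3/4}).
$$
\end{lemma}

\begin{proof}
Work in a ball of radius $c\zeta$ centred on the edge, rescaled to unit size. Separation of variables gives $H_1=A(z)v_0+O(\vr^{\beta+1})$, and $A>0$ by the boundary Harnack principle. The bounds on $A$ follow from $H_1\in\F(p,\beta)$.

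Let $L_b$ be the term of order $b$ in the Taylor series of $1-P$. Then $\sum_{b\ge2}L_bf_{m+2-b}=0$. The $v_m$ satisfy the same recursion, by Lemma~\ref{lem:plane}. We claim that $f_m-Av_m=O(\vr^{\beta-m+1-\eps})$, with the corresponding derivative bounds.

Assume this for indices below $m\ge1$. Then $\Delta(f_m-Av_m)=O(\vr^{\beta-m-1-\eps})$, also after a cutoff in $z$. Moreover $f_m-Av_m=O(\vr^{\beta-m-\eps})$, and $\beta-m>-\beta$. Compare with $Cb_{\beta-m+1-\eps}$ plus an arbitrarily small multiple of $b_\tau$, for $\tau$ close to $-\beta$. This proves the claim.

After scaling back, all constants are bounded by a power of $r/\zeta$. Taking $\eta$ small finishes the proof.
\end{proof}

Fix such an $\eta$, and a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $K=r^\eta$. For large $r$ let
$$
B(x)=\chi(\vr/K)\bigl(1-\chi(\zeta/r^{1-\eta})\bigr)A(z)(V-v)(x'),
$$
and let $B=0$ for bounded $r$. Adding $B$ to $f$ replaces $v$ by the exact lattice solution $V$ near the edge. With $C_0$ large, define
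$$
\Phi^j_t(x)=\chi(C_0r/t)\,e^{-tJ(x/t)}\bigl(t^{-d/2}U^j(x/t,1/t)+\mathbf 1_{j=1}t^{-\alpha}B(x)\bigr).
$$
Let $\Phi^{j,l}$ be the $l$th difference of $\Phi^j$ in $t$, and let $R_t^{j,l}=\Phi^{j,l}_t-P\Phi^{j,l}_{t-1}$. Put
$$
G_t=t^{-\alpha}r^{p-\beta}e^{-cr^2/t},\qquad A_t=t^{-\alpha}e^{-r^2/2t}A(z),\qquad\B=\{\zeta<3r^{1-\eta}\}.
$$

\begin{proposition}\label{prop:est}
Let $\iota=1$ if $(j,l)=(1,0)$, and $\iota=0$ otherwise.
\begin{enumerate}
\item $\Phi^{j,l}_t=O(G_tr^\eps\vr^\beta)$. Outside $\B$, for $K\le\vr\le2K$,
$$\Phi_t^{j,l}=\iota A_tv_0+O(G_tr^{-\delta}\vr^\beta).$$
\item With $K$ treated as a constant under $\Delta'$,
$$R_t^{j,l}=-\tfrac\iota2\mathbf 1_{\B^c}A_t\,\Delta'\bigl(\chi(\vr/K)v_0^-\bigr)+O\bigl(G_t\vr^{-\beta-2}(r^{-\delta}+r^\eps\mathbf 1_\B)\bigr).$$
\item For each $m$, the function $\Phi_t^{j,l}(x)$ is a finite sum of terms $c_{a,i}(x)t^{-\alpha-g_j-a}\log^it$, with $a\in\Z_{\ge0}$ and $c_{a,i}=O(r^{2a+C})$, plus $O(t^{-m}r^{2m+C})$. The exponent $C$ does not depend on $m$.
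\end{enumerate}
\end{proposition}

\begin{proof}
Write $r/t=(r^2/t)/r$ and absorb powers of $r^2/t$ in the Gaussian. A term of type $(a,m)$ then contributes
\begin{equation}\label{eq:type}
O(G_t\,r^{\eps-g_j-a}\vr^{\beta-m}).
\end{equation}
Likewise $e^{-tJ(x/t)}=e^{-r^2/2t}+O(r^{-1}e^{-cr^2/t})$. One step in space or time changes $t^{-\alpha}e^{-tJ}$ by $O(r^{-1}t^{-\alpha}e^{-cr^2/t})$. The outer cutoff causes only exponentially small errors. It thus suffices to take $l=0$, and (1) follows from Lemma~\ref{lem:edge}.

The segment from $y$ to $y_\xi$ lies in the closed orthant, at distance at least $c\vr(y)$ from the faces of codimension $2$. So Taylor's formula applies. By~\eqref{eq:type}, the residual without $B$ is
$$
O(G_tr^{\eps-g_j}\vr^{\beta-M-3})=O(G_tr^{\eps-g_j}\vr^{-\beta-2-\delta}).
$$
This proves (2) for $j\ge2$. It also proves (2) for $j=1$ wherever $\vr\ge3K$ or $\zeta\le\frac23r^{1-\eta}$.

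At the remaining points, Lemma~\ref{lem:edge} allows us to freeze $A_t$, $K$ and $\chi_1=1-\chi(\zeta/r^{1-\eta})$ over one step, and to drop the types with $a\ge1$. The error is $O(G_tr^{-1/2})$, which is admissible for small $\eta$. What is left is
$$
A_t\,(1-P')\bigl(v+\chi_1\chi(\vr/K)(V-v)\bigr)=O(|A_t|\vr^{-\beta-2}).
$$
Outside $\B$ we have $\chi_1=1$, and this equals $-A_t(1-P')\bigl((1-\chi(\vr/K))(V-v)\bigr)$. That vanishes for $\vr\le K-C$. For larger $\vr$, Lemma~\ref{lem:plane} shows that it is $-\frac12A_t\Delta'(\chi(\vr/K)v_0^-)+O(|A_t|\vr^{-\beta-2-\delta})$. This proves (2).

For (3), note that $tJ(x/t)$ is a power series in $1/t$, and expand the exponential when $r^2\le t$. When $r^2>t$ the estimate is trivial.
\end{proof}

\section{Proof of Theorem~\ref{thm:asy}}\label{sec:asy}

Put $\|f\|_t=\|e^{\varphi}f\|_{\ell^2}$, where $\varphi=(1+r^2/t)^{1/2}$. Let $\nabla$ now denote the discrete gradient.

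\begin{lemma}\label{lem:energy}
If $w_s=Pw_{s-1}+R_s$ for $t<s\le2t$, then
$$
\max_{t\le s\le2t}\|w_s\|_t^2+\sum_{t\le s<2t}\bigl(\|\nabla w_s\|_t^2+\|w_s/\vr\|_t^2\bigr)\le C\Bigl(\|w_t\|_t^2+\sum_{t<s\le2t}\|\vr R_s\|_t^2\Bigr).
$$
\end{lemma}

\begin{proof}
Extend $f$ by zero. Plancherel's formula gives $\|Pf\|^2\le\|f\|^2-c\|\nabla f\|^2$. The first two derivatives of $\varphi$ are $O(t^{-1/2})$ and $O(t^{-1})$, and $\nu$ has mean zero. Hence $e^\varphi Pe^{-\varphi}f-Pf$ has norm $O(t^{-1/2}\|\nabla f\|+t^{-1}\|f\|)$, and
$$
\|e^\varphi Pe^{-\varphi}f\|^2\le(1+C/t)\|f\|^2-c\|\nabla f\|^2 .
$$
The discrete Hardy inequality in each coordinate gives $\|f/\vr\|\le C\|\nabla f\|$. This controls the cross term with $R_s$. Now sum over $s$.
\end{proof}

At radius $r$, and for fixed $x'$, the set $\B$ has relative size $O(r^{-\eta})$. So Proposition~\ref{prop:est}(2) yields
\begin{equation}\label{eq:res}
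\sum_{t<s\le2t}\|\vr R^{j,l}_s\|_t^2=O(t^{-\alpha-\beta-\delta}).
\end{equation}
Call $g_j+2l$ the \emph{level} of $(j,l)$.

\begin{proposition}\label{prop:dec}
There are constants $c_{j,l}$, with $c_{1,0}>0$, such that
$$
\Bigl\|u_t-\sum_{g_j+2l\le\beta}c_{j,l}\Phi_t^{j,l}\Bigr\|_t=O(t^{-(\alpha+\beta+\delta)/2}).
$$
\end{proposition}

\begin{proof}
At time $t$, identify a lattice function $f$ with the step function $t^{d/4}f(\sqrt t\,x)$. This lies in the space $\mathcal H$ of antisymmetric $L^2$ functions with weight $e^{2\sqrt{1+r^2}}$. Averaging over cells and then applying $P^t$, with $t=2^i$, defines an operator $T_i$ on $\mathcal H$. Let $Tf(x)=2^{d/4}(e^{\Delta/2}f)(\sqrt2x)$, with Dirichlet conditions.

Suppose $f_i\to f$ weakly. By Lemma~\ref{lem:energy}, the rescaled solutions are bounded in $L^\infty L^2\cap L^2H_0^1$, and their time differences are bounded in $L^2H^{-1}$. Their limit solves the heat equation with initial value $f$. The Aubin--Lions lemma gives local strong convergence at almost every intermediate time. Stability and consistency of the scheme carry this to the final time. The weight at time $2t$ is weaker than at time $t$, so $T_if_i\to Tf$ in $\mathcal H$. It follows that $T$ is compact and $\|T_i-T\|\to0$.

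The functions
$$
Y_{j,l}=\partial_t^l\bigl(t^{-p_j-d/2}e^{-r^2/2t}H_j\bigr)\big|_{t=1}
$$
are eigenfunctions of $T$, with eigenvalues $2^{-(\alpha+g_j+2l)/2}$. The dual eigenfunctions $e^{r^2/2}Y_{j,l}$ span all products of an $H_j$ with a polynomial in $r^2$. They separate the points of $\mathcal H$, because a density with exponential decay is determined by its moments. So $T$ has no other nonzero spectrum and no Jordan blocks there. Each $t$-derivative of a term of $\Phi^j$ gains a factor $1/t$, and therefore
\begin{equation}\label{eq:lim}
t^{(\alpha+g_j+2l)/2}\,\Phi^{j,l}_t\to Y_{j,l}\quad\text{in }\mathcal H .
\end{equation}

Choose $b>\beta$ so close to $\beta$ that no level lies in $(\beta,b]$ and~\eqref{eq:res} is $O(t^{-\alpha-b})$. Put $\lambda=2^{-(\alpha+b)/2}$, and let $m$ be the number of eigenvalues of $T$ above $\lambda$. Let $\mathcal X$ be the space of sequences $(x_i)_{i\ge i_0}$ with $x_{i+1}-T_ix_i=O(\lambda^i)$, where $i_0$ is large.

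We use the Lyapunov--Perron argument: sum the spectral part below $\lambda$ forwards and the part above $\lambda$ backwards, treating $T_i-T$ as a small perturbation. This is a contraction on sequences that are $O(\lambda^i)$. It yields such a sequence for any forcing term $O(\lambda^i)$ and any initial component in the part below $\lambda$. Consequently, modulo $O(\lambda^i)$, each element of $\mathcal X$ is an exact orbit starting in the $m$-dimensional part above $\lambda$.

By~\eqref{eq:res} and Lemma~\ref{lem:energy}, the $m$ sequences $\Phi^{j,l}_{2^i}$ of level at most $\beta$ lie in $\mathcal X$. By~\eqref{eq:lim} they are independent modulo $O(\lambda^i)$, so they form a basis of the quotient. Expanding $u_{2^i}$ gives the estimate at dyadic times, and Lemma~\ref{lem:energy} gives it for all $t$.

On exact orbits, the coefficient of $\Phi^{1,0}$ is a nonzero continuous functional of the initial value. Hence $\|P^tf\|\ge ct^{-\alpha/2}$ for some point mass $f$. Irreducibility gives $f\le Cu_{t_0}$ for some $t_0$, so $c_{1,0}\ne0$. Finally $c_{1,0}>0$, because $u_t\ge0$.
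\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:asy}}]
Apply Proposition~\ref{prop:dec} and~\eqref{eq:lim} to both $P$ and $\tilde P$. Then $q_n=\langle\tilde u_{\lfloor n/2\rfloor},u_{\lceil n/2\rceil}\rangle$ is asymptotic to a positive multiple of $n^{-\alpha}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{A criterion}

\begin{theorem}\label{thm:crit}
The sequence $q_n$ is not P-recursive in either of the following cases:
\begin{enumerate}
\item[(a)] $p_2-p_1>\beta$;
\item[(b)] $\tilde P=P$ and $\cos\pi\beta>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $q_n$ is P-recursive. We use the theorem of Andr\'e, Chudnovsky and Katz (see~\cite{brs}): a D-finite series with integer coefficients and positive radius of convergence has only regular singularities, with rational exponents. The numerical range of $P$ lies in the convex hull of the values of the characteristic function of $\nu$. That hull meets the unit circle only at $1$, so $\sum q_nz^n$ has no other singularity in the closed unit disc. By singularity analysis, $q_n$ has a complete asymptotic expansion in terms $n^{-a}\log^in$ with $a\in\Q$. In particular $\alpha\in\Q$.

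Let $\Psi$ be the part of the sum in Proposition~\ref{prop:dec} with $g_j\in\Q$. Put $w=u-\Psi$ and $R_t=\Psi_t-P\Psi_{t-1}$, and do the same for $\tilde P$. Let $e$ be the least level having $g_j\notin\Q$ and $c_{j,l}\ne0$. Put $e=\beta$ if there is none, as happens in case (a). Then $e\le\beta$ is irrational, and
\begin{equation}\label{eq:w}
\|w_t\|_t+\|\tilde w_t\|_t=O(t^{-(\alpha+e)/2}),\qquad\langle\tilde w_t,w_t\rangle=(c'+o(1))\,t^{-\alpha-e}.
\end{equation}
In case (a), $c'=0$. In case (b), $c'\ge0$, and $c'>0$ if $e<\beta$, by~\eqref{eq:lim}.

Let $S$ be an integer with $S\asymp t^{1-\sigma}$, where $\sigma>0$ is small. Start from
$$
q_{2t}=\langle\tilde w_t,w_t\rangle+\langle\tilde\Psi_t,u_t\rangle+\langle\tilde w_t,\Psi_t\rangle .
$$
Telescoping $\langle\tilde\Psi_{2t-s},u_s\rangle$ and $\langle\tilde w_s,\Psi_{2t-s}\rangle$ from $s=S$ to $s=t$ gives
\begin{multline}\label{eq:key}
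q_{2t}=\langle\tilde w_t,w_t\rangle+\langle\tilde\Psi_{2t-S},u_S\rangle+\langle\tilde w_S,\Psi_{2t-S}\rangle-\sum_{S<s\le2t-S}\langle\tilde R_s,\Psi_{2t-s}\rangle\\
-\sum_{S\le s<t}\bigl(\langle\tilde R_{2t-s},w_s\rangle+\langle\tilde w_s,R_{2t-s}\rangle\bigr).
\end{multline}

Call a function of $(t,S)$ \emph{tame} if it is a finite sum of terms $c(S)t^{-a}\log^it$, with fixed $a\in\Q$ and $i$, plus $o(t^{-\alpha-e})$. Thus $q_{2t}$ is tame. So are the two terms at time $S$. Indeed, apply Proposition~\ref{prop:est}(3) with $m$ large and expand in powers of $S/t$. The exponential weight in $\|\cdot\|_S$ bounds the remainder by $S^C(S/t)^m$.

By Cauchy--Schwarz, \eqref{eq:res}, \eqref{eq:w} and Lemma~\ref{lem:energy}, the last sum in~\eqref{eq:key} is
$$
O\bigl(t^{-(\alpha+\beta+\delta)/2}S^{-(\alpha+e)/2}\bigr).
$$
This is $o(t^{-\alpha-e})$ when $\sigma$ is small.

It remains to evaluate $\langle\tilde R_s,\Psi_{s'}\rangle$ for $s+s'=2t$ and $s,s'\ge S$. We use Proposition~\ref{prop:est}(1) and (2). The sum of $\vr^{-2}$ over $x'$ is only logarithmic, so the error terms contribute $O(t^{-\alpha}S^{-\beta-1-\delta})$. Up to the same error, the main term is a Riemann sum for a product of two integrals. Green's formula evaluates the transverse one:
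$$
-\frac12\int_{0<\phi<\theta}v_0\,\Delta'\bigl(\chi(\vr/K)\tilde v_0^-\bigr)=-\tilde\gamma\beta\int_0^\theta\sin^2\beta\phi\,d\phi=-\frac\pi2\tilde\gamma .
$$
The function $A$ is the same for $P$ and $\tilde P$. By homogeneity, the tangential integral is
$$
(ss')^{-\alpha}\int A(z)^2e^{-|z|^2(1/s+1/s')/2}\,dz=c\,(ss')^{-\beta-1}(2t)^{\beta+1-\alpha}.
$$
Put $\xi=S/2t$, and recall that $c_{1,0}\tilde c_{1,0}>0$. For small $\sigma$ we obtain, with $c>0$,
$$
-\sum_{S<s\le2t-S}\langle\tilde R_s,\Psi_{2t-s}\rangle=c\,\tilde\gamma\,(2t)^{-\alpha-\beta}\int_\xi^{1-\xi}\bigl(y(1-y)\bigr)^{-\beta-1}dy+o(t^{-\alpha-\beta}).
$$
The integral equals $\Gamma(-\beta)^2/\Gamma(-2\beta)+\sum_{i\ge0}b_i\xi^{i-\beta}$ for some constants $b_i$. The series contributes a tame function, since $t^{-\alpha-\beta}\xi^{i-\beta}$ is a multiple of $S^{i-\beta}t^{-\alpha-i}$. By Lemma~\ref{lem:plane} and the reflection formula,
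$$
\tilde\gamma\,\frac{\Gamma(-\beta)^2}{\Gamma(-2\beta)}=4\tilde\kappa\,\Gamma(2\beta)\cos\pi\beta .
$$

We conclude from~\eqref{eq:key} that, for some $c>0$, the function
$$
D(t)=\langle\tilde w_t,w_t\rangle+c\cos(\pi\beta)\,t^{-\alpha-\beta}
$$
is tame. In both cases (a) and (b), \eqref{eq:w} gives $D(t)\sim c''t^{-\alpha-e}$ with $c''\ne0$.

Choose a polynomial $\Theta$ in the dilation $t\mapsto2t$, with all roots in $2^\Q$, that annihilates the finitely many functions $t^{-a}\log^it$ involved. Apply it to $D$, using the same $S$ at the finitely many times $t,2t,4t,\dots$. Tameness gives $\Theta D=o(t^{-\alpha-e})$. On the other hand,
$$
\Theta D\sim c''\,\Theta(2^{-\alpha-e})\,t^{-\alpha-e},
$$
and $\Theta(2^{-\alpha-e})\ne0$ because $\alpha+e$ is irrational. This is a contradiction.
\end{proof}

\subsection{The spectral gap for $d=3,4$}

Put $b=1-d/N$, and allow $N$ to be real. Let $s=\sum x_i/\sqrt d$, and let $x_\perp$ be the component of $x$ with coordinate sum zero. In this subsection lengths are the standard ones. The operator in~\eqref{eq:cone} is then $\Delta_\perp+b\,\partial_s^2$. Put $\ell_j(b)=\sqrt b\,(p_j+d/2-1)$.

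\begin{lemma}\label{lem:conc}
The functions $\ell_1$ and $\ell_1+\ell_2$ are concave for $b\ge0$.
\end{lemma}

\begin{proof}
The variable $y=x_\perp/s$ ranges over a fixed simplex. Evaluate the Hardy quotient $\int|\nabla F|^2/\int F^2r^{-2}$ of the metric of $\Delta$ on $F=s^{1-d/2}f(y)$, over one dilation period. This shows that the $\ell_j^2$ are the min--max values of $Q_b/M_b$, where
$$
Q_b=\int|\nabla f|^2+b\bigl(y\cdot\nabla f+(\tfrac d2-1)f\bigr)^2,\qquad M_b=\int\frac{f^2}{1+b|y|^2}.
$$
This also defines $\ell_j(0)$. For independent functions $f_1,\dots,f_m$, let $Q_b$ and $M_b$ denote the Gram matrices. The sum of the square roots of the eigenvalues of $Q_bM_b^{-1}$ is
$$
\tfrac12\min_{G>0}\operatorname{tr}\bigl(Q_bG+M_b^{-1}G^{-1}\bigr).
$$
Here $Q_b$ is affine in $b$. Also $c^{\mathsf T}M_b^{-1}c$ is concave in $b$, being the minimum of $\int(1+b|y|^2)g^2$ subject to $\int gf_i=c_i$. Minimizing over the $f_i$ gives $\ell_1+\dots+\ell_m$, which is therefore concave.
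\end{proof}

For a reflection chamber the $H_j$ are the anti-invariant harmonic polynomials. This gives the following exact values.
\begin{itemize}
\item At $b=1$ the group is $B_d$, and $(p_1,p_2)=(d^2,d^2+4)$.
\item At $N=2+\sqrt5$ we have $\theta=\pi/5$. For $d=3$ the group is the icosahedral group, $b=7-3\sqrt5$ and $(p_1,p_2)=(15,21)$. For $d=4$ it is the group of the $600$-cell, $b=9-4\sqrt5$ and $(p_1,p_2)=(60,72)$.
\item For $d=3$ and $b=0$, the simplex is half of an equilateral triangle of side $\sqrt2$. Lam\'e's formula gives $(\ell_1,\ell_2)=\frac\pi3(\sqrt{56},\sqrt{104})$.
\end{itemize}

We also need the slope of $p_1$ at $b=1$. The lowest Dirichlet eigenvalue of $-\Delta_\perp-b\partial_s^2+|x_\perp|^2+s^2/b$ on $W$ is $2p_1+d$. At $b=1$ the normalized ground state $F$ is the Slater determinant of the Hermite functions $\psi_1,\psi_3,\dots,\psi_{2d-1}$, normalized on the half-line. Put $X_{mn}=\int_0^\infty x\psi_m\psi_n$. Integration by parts gives
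$$
\int_0^\infty\psi_m\psi_n'=(n-m)X_{mn},\qquad X_{mn}=\frac{\psi_m'(0)\psi_n'(0)}{2\bigl(1-(m-n)^2\bigr)} .
$$
In particular $X_{nn}=\frac2{\sqrt\pi}\cdot\bigl(1,\frac32,\frac{15}8,\frac{35}{16}\bigr)$ for $n=1,3,5,7$. First-order perturbation theory now yields
$$
p_1'(1)=\tfrac12\bigl(\|\partial_sF\|^2-\|sF\|^2\bigr)=-\frac1d\sum_{m<n}X_{mm}X_{nn}\frac{(m-n)^2}{(m-n)^2-1}.
$$
This equals $-31/(3\pi)$ for $d=3$ and $-607/(32\pi)$ for $d=4$. Hence $\ell_1'(1)>1.4607$ and $\ell_1'(1)>2.4620$, respectively.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
For $E_k(n)$ with $k\ge7$ we have $\cos2\theta=1/d\le1/6<\cos(4\pi/9)$. Thus $4<\beta<9/2$, and Theorem~\ref{thm:crit}(b) applies.

For $k=4,5$ we use Lemma~\ref{lem:conc}. Bound $\ell_1$ above by its tangent at $b=1$, and bound $\ell_1+\ell_2$ below by the chord between the adjacent exact values. Since $p_2-p_1=(\ell_1+\ell_2-2\ell_1)/\sqrt b$, we obtain
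$$
\begin{array}{c|c|c|c|c|c|c}
 &(d,N)&b&\ell_1<&\ell_1+\ell_2>&p_2-p_1>&\beta<\\\hline
E_4&(3,4)&1/4&8.405&19.775&5.92&5.11\\
I_4&(3,5)&2/5&8.624&20.446&5.05&4.77\\
E_5&(4,5)&1/5&15.031&32.605&5.68&4.77\\
I_5&(4,7)&3/7&15.594&34.146&4.51&4.48
\end{array}
$$
So Theorem~\ref{thm:crit}(a) applies in all four cases. The statements for $C_k(n)$ follow from the binomial identity in the introduction.
\end{proof}

\section{Final remarks}

By Theorem~\ref{thm:crit}(a), the cases left open would all follow from the next statement, which we have not been able to prove.

\begin{conjecture}
For integers $N>d\ge3$, the degrees in~\eqref{eq:cone} satisfy
$$p_2-p_1>\frac{2\pi}{\arccos\frac1{N-1}}.$$
\end{conjecture}

The pairs $(d,2d-1)$ would show that $I_k(n)$ is P-recursive only for $k\le3$. Conjecture~\ref{conj} now needs only the pair $(5,6)$, for which the bound $p_2-p_1>4.59$ suffices. This concerns two eigenvalues of a single spherical simplex and may be accessible to certified computation.

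\begin{thebibliography}{99}

\bibitem{bprt} B. Bogosel, V. Perrollaz, K. Raschel and A. Trotignon, 3D positive lattice walks and spherical triangles, arXiv:1804.06245.

\bibitem{brs} A. Bostan, K. Raschel and B. Salvy, Non-D-finite excursions in the quarter plane, J. Combin. Theory Ser. A, {\bf121} (2014), 45--63.

\bibitem{bx} M. Bousquet-M\'elou and G. Xin, On partitions avoiding $3$-crossings, S\'em. Lothar. Combin., {\bf54} (2006), Article B54e.

\bibitem{bemy} S. Burrill, S. Elizalde, M. Mishna and L. Yen, A generating tree approach to $k$-nonnesting partitions and permutations, arXiv:1108.5615.

\bibitem{chen} W.Y.C. Chen, E.Y.P. Deng, R.R.X. Du, R.P. Stanley and C.H. Yan, Crossings and nestings of matchings and partitions, Trans. Amer. Math. Soc., {\bf359} (2007), 1555--1575.

\bibitem{dw} D. Denisov and V. Wachtel, Random walks in cones, Ann. Probab., {\bf43} (2015), 992--1044.

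\bibitem{enr} A. Elvey Price, A. Nessmann and K. Raschel, Logarithmic terms in discrete heat kernel expansions in the quadrant, arXiv:2309.15209.

\bibitem{hjr} L. Hillairet, H. Jenne and K. Raschel, Lattice walks confined to an octant in dimension 3: (non-)rationality of the second critical exponent, arXiv:2112.03567.

\bibitem{kr} C. Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, Adv. Appl. Math., {\bf37} (2006), 404--431.

\bibitem{lin} Z. Lin, Restricted inversion sequences and enhanced $3$-noncrossing partitions, arXiv:1706.07213.

\bibitem{lk} Z. Lin and D. Kim, A combinatorial bijection on $k$-noncrossing partitions, Combinatorica, {\bf42} (2022).

\bibitem{ms} M.A. Martinez and C.D. Savage, Patterns in inversion sequences II: inversion sequences avoiding triples of relations, J. Integer Seq., {\bf21} (2018), Article 18.2.2.

\bibitem{mnp} V. Maz'ya, S. Nazarov and B. Plamenevskij, {\em Asymptotic Theory of Elliptic Boundary Value Problems in Singularly Perturbed Domains}, Birkh\"auser, Basel, 2000.

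\bibitem{ra} K. Raschel, Random walks in the quarter plane, discrete harmonic functions and conformal mappings, Stochastic Process. Appl., {\bf124} (2014), 3147--3178.

\bibitem{yan} S.H.F. Yan, Ascent sequences and $3$-nonnesting set partitions, European J. Combin., {\bf39} (2014), 80--94.

\bibitem{yan2} S.H.F. Yan, Bijections for inversion sequences, ascent sequences and $3$-nonnesting set partitions, arXiv:1707.02408.

\end{thebibliography}
\end{document}
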